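# Descents are carries: a short proof of the Diaconis–Fulman theorem on the amazing matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Fulman proved that the left eigenvectors of Holte's carries matrix form the Foulkes character table of $S_n$, and that its right eigenvectors are the Eulerian idempotents. We derive both statements from one telescoping sum. The proof starts from the definitions, and its only outside inputs are Frobenius's character formula and the linear independence of power sums. It uses no formula for the general entry of the matrix, no recurrence, no alternating sum, and nothing about shuffling or descent algebras.

## 1. The theorem

Fix $n\ge1$. The indices $i,j$ range over $\{0,\dots,n-1\}$, and $k$ ranges over $\{1,\dots,n\}$. Let $\ell(\sigma)$ be the number of cycles of $\sigma\in S_n$. For a word $w=(w_1,\dots,w_n)$ over a totally ordered set, let $\operatorname{des}(w)$ be the number of positions $m$ with $w_{m-1}>w_m$.

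**Carries.** For an integer $b\ge1$, put $D=\{0,\dots,b-1\}$ and
$$
N_b(i,j)=\#\Big\{d\in D^n:\ \Big\lfloor \frac{i+d_1+\dots+d_n}{b}\Big\rfloor=j\Big\}.
$$
This counts the columns of $n$ digits that turn an incoming carry $i$ into an outgoing carry $j$. Holte's "amazing matrix" [Ho] is the transition matrix $M_b=b^{-n}N_b$.

**Foulkes characters.** A *ribbon* is a connected skew shape with no $2\times2$ square, taken up to translation. The Foulkes character $\phi_j$ is the sum of the skew characters of all ribbons with $n$ boxes and $j+1$ rows [Fo]. It is written $\chi^{n,n-1-j}$ in [DF12]. In particular, $\phi_0$ is the trivial character. Write $\phi(\sigma)$ for the row vector $(\phi_0(\sigma),\dots,\phi_{n-1}(\sigma))$.

**Eulerian idempotents.** Define an $n\times n$ matrix $E$ by
$$
\binom{x+n-1-i}{n}=\sum_{k=1}^n E(i,k)\,x^k. \tag{1}
$$
There is no constant term because $0\le n-1-i<n$. The Eulerian idempotents, in the form used in [DF12], are the elements $E_{n,k}=\sum_{w\in S_n}E(\operatorname{des}(w),k)\,w$ of $\mathbb Q[S_n]$. The version used in Hochschild homology is their twist by the sign character.

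**Theorem** (Diaconis–Fulman [DF12]). *The value $\phi_j(\sigma)$ depends only on $j$ and $k=\ell(\sigma)$; call it $\Phi(k,j)$. With $\Lambda=\operatorname{diag}(b^{k-n})_{k=1}^n$,*
$$
\Phi M_b=\Lambda\Phi,\qquad M_bE=E\Lambda,\qquad \Phi E=I .
$$

The first sentence is due to Foulkes. It is quoted in [DF12] and will be proved here.

For $b\ge2$ the eigenvalues are distinct, so the theorem gives all eigenvectors up to scalars. In [DF12], the left and right eigenvectors $v^n_i$ and $u^n_i$ for the eigenvalue $b^{-i}$ are scaled so that $v^n_{i,0}=1$ and $v^n_i\cdot u^n_i=n!$. Since $\phi_0=1$, the theorem says that
$$
v^n_{i,j}=\Phi(n-i,j)=\chi^{n,n-j-1}_{n-i},\qquad u^n_j(i)=n!\,E(i,n-j).
$$
These are Theorem 2.1 and Corollary 3.2 of [DF12], in the numbering of the arXiv version. The explicit formulas of that paper, including its Theorem 3.1, are read off in Section 4.

## 2. Earlier proofs, and what is new

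**The original proof.** Holte [Ho] found alternating-sum formulas for the entries of $M_b$ and for both families of eigenvectors. Diaconis and Fulman [DF12] check that Holte's left eigenvectors satisfy the known recurrence and boundary conditions for the Foulkes characters. They treat the right eigenvectors by a separate computation with Stirling numbers.

**The simplest previous proof** that I know is that of Novelli and Thibon [NT]. It is short once the following are available:

1. the identification of $M_b$ with the action of a $b$-shuffle on descent numbers, through the carries–shuffling theorem of [DF09] or Holte's formula for the entries;
2. the internal product of noncommutative symmetric functions, the Eulerian subalgebra, and the orthogonality of its idempotents;
3. the noncommutative Worpitzky identity and its alternating inverse;
4. the Frobenius characteristic, to recognize the result as a character table.

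**Related work.**

- Pang [Pa, §6.2] refines the shuffling side from descent numbers to descent sets, using Hopf algebras.
- Gnedin, Gorin and Kerov [GGK] and Miller [Mi15] give other routes to the character values. Miller also explains the relation $\Phi E=I$ and extends it to other reflection groups.
- Moj [Mo] verifies the left eigenvector equation using inclusion–exclusion, Worpitzky's identity and finite differences.

**What is new** is the proof. It gives a direct count establishing the identity
$$
\sum_i \phi_i(\sigma)\,N_b(i,j)=b^{\ell(\sigma)}\phi_j(\sigma), \tag{$\star$}
$$
and it obtains the rest of the theorem from the case $j=0$. In the list above, item 1 is replaced by the Lemma below, and items 2 and 3 are not needed. Only item 4 is quoted.

The identity $(\star)$ itself is known. Miller [Mi21] deduces it from the Diaconis–Fulman theorem. Up to indexing, it is also the main theorem of Zhao and Xiao [ZX], who derive it from Miller's formula for $\phi_i\phi_j$ and a binomial identity proved by induction.

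The ingredients also have precedents. The bijection in the Lemma adapts the passage between digits and their partial sums modulo the base in [DF09], a discrete form of a map of Stanley [St]. Here the descents of an arbitrary word serve as the incoming carry, so one column of digits suffices and no shuffles are needed. Lexicographic products of alphabets appear in Gessel [Ge]. Replacing an alphabet by $b$ copies of itself is the operation behind [NT] and [Pa].

## 3. The proof

We use two textbook facts [Ma, Chapter I, §§2, 5, 7]. Let $A$ be a finite totally ordered set, with a commuting variable $x_a$ for each $a\in A$. For $\sigma\in S_n$ put
$$
p_\sigma(A)=\prod_{\text{cycles }C\text{ of }\sigma}\ \sum_{a\in A}x_a^{|C|}.
$$

- **(F)** *Frobenius's formula.* For a skew shape $R$ with $n$ boxes and skew character $\chi^R$,
$$\sum_T x^T=\frac1{n!}\sum_{\sigma\in S_n}\chi^R(\sigma)\,p_\sigma(A).$$
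Here $T$ runs over the fillings of $R$ from $A$ that weakly increase along rows and strictly increase down columns, and $x^T$ is the product of the variables of the entries. This formula is often taken as the definition of $\chi^R$.
- **(I)** If $|A|\ge n$, the polynomials $p_\sigma(A)$ for distinct cycle types are linearly independent.

### Step 1. Descents are carries

Think of the elements of $D$ as colors. Order $D\times A$ lexicographically, comparing colors first. For $w\in A^n$ and $c\in D^n$, let $w^c$ be the colored word $((c_1,w_1),\dots,(c_n,w_n))$.

**Lemma.** *If $\operatorname{des}(w)=i$, then exactly $N_b(i,j)$ colorings $c\in D^n$ have $\operatorname{des}(w^c)=j$.*

*Proof.* Write $y=w^c$, and let $[P]$ be $1$ if $P$ holds and $0$ otherwise. For $2\le m\le n$, the integer $c_m-c_{m-1}-[w_{m-1}>w_m]$ lies in $\{-b,\dots,b-1\}$. It is negative exactly when $y_{m-1}>y_m$. So its residue modulo $b$ is
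$$
d_m=c_m-c_{m-1}-[w_{m-1}>w_m]+b\,[y_{m-1}>y_m]\ \in D .
$$
Put $d_1=c_1$. The map $c\mapsto d$ is a bijection of $D^n$, since $c_1,c_2,\dots$ can be recovered in turn modulo $b$. Adding the equations gives
$$
i+d_1+\dots+d_n=b\operatorname{des}(y)+c_n .
$$
As $0\le c_n<b$, the outgoing carry of the column $d$ is $\operatorname{des}(y)$. ∎

For example, take $b=10$, $w=(2,1,3,3)$ and $c=(7,7,2,5)$. Then $w$ has one descent, $w^c$ has two, and $d=(7,9,5,3)$. Indeed, $1+7+9+5+3=25$ has carry $2$.

### Step 2. The left eigenvectors

Read a filling of a ribbon from its bottom left box to its top right box. The conditions in (F) say exactly that the steps up are descents and the steps to the right are not. So the fillings of the ribbons with $j+1$ rows correspond bijectively to the words with $j$ descents. Summing (F) over these ribbons gives
$$
F_j(A):=\sum_{\substack{w\in A^n\\ \operatorname{des}(w)=j}}x_{w_1}\cdots x_{w_n}
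=\frac1{n!}\sum_{\sigma\in S_n}\phi_j(\sigma)\,p_\sigma(A). \tag{2}
$$

Take $A=\{1,\dots,n\}$. Apply (2) to the alphabet $D\times A$, and then forget the colors by setting $x_{(c,a)}=x_a$. By the Lemma, the sum over words becomes $\sum_iN_b(i,j)F_i(A)$. In $p_\sigma$, each cycle gains a factor $b$. Hence
$$
\sum_i N_b(i,j)\,F_i(A)=\frac1{n!}\sum_{\sigma\in S_n}b^{\ell(\sigma)}\phi_j(\sigma)\,p_\sigma(A).
$$
Expand the left side by (2) and compare coefficients using (I). Since characters are class functions, this gives $(\star)$. Equivalently,
$$
\phi(\sigma)\,M_b=b^{\ell(\sigma)-n}\,\phi(\sigma). \tag{3}
$$

### Step 3. The right eigenvectors

The number $N_b(i,0)$ counts the $n$-tuples of nonnegative integers with sum at most $b-1-i$. By stars and bars,
$$
N_b(i,0)=\binom{b+n-1-i}{n}.
$$
This holds also when $b\le i$, since both sides then vanish. As $\phi_0=1$, the case $j=0$ of $(\star)$ reads
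$$
\sum_i\phi_i(\sigma)\binom{b+n-1-i}{n}=b^{\ell(\sigma)}\qquad\text{for all } b\ge1. \tag{4}
$$
Both sides are polynomials in $b$. Comparing coefficients by (1) gives
$$
\phi(\sigma)E=e_{\ell(\sigma)},
$$
where $e_k$ is the $k$th unit row vector.

Every $k\in\{1,\dots,n\}$ occurs as some $\ell(\sigma)$. So the square matrix $E$ is invertible, and $\phi(\sigma)$ is row $\ell(\sigma)$ of $E^{-1}$. Thus $\Phi$ is well defined and equals $E^{-1}$. Now (3) says $\Phi M_b=\Lambda\Phi$. Multiplying by $E$ on the left and on the right gives $M_bE=E\Lambda$. This proves the theorem. ∎

**Remark.** Diaconis and Fulman asked for a conceptual reason why the Eulerian idempotents appear. One answer, in terms of shuffles, is in [NT]. Step 3 gives one in terms of addition. The generating polynomial (1) of the idempotents, evaluated at $x=b$, counts the ways to produce no carry, so it is column $0$ of $N_b$. The eigenvectors of $N_b$ do not depend on $b$, and its eigenvalues are $b,\dots,b^n$. Expanding that column in powers of $b$ therefore splits it into eigenvectors.

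## 4. The explicit formulas

The formulas from which the original proof starts now follow as consequences. Equation (4) is already the decomposition of the character $b^{\ell}$ due to Kerber and Thürlings [KT]. Define the Stirling numbers $s(m,k)$ by $m!\binom xm=\sum_k s(m,k)x^k$.

**Corollary.** *With the convention $0^0=1$,*
$$
\Phi(k,j)=\sum_{r=0}^{j}(-1)^r\binom{n+1}{r}(j+1-r)^k, \tag{5}
$$
$$
n!\,E(i,k)=\sum_{m=k}^n s(n,m)\binom mk(n-1-i)^{m-k}
=n!\sum_{m=k}^n\frac{s(m,k)}{m!}\binom{n-1-i}{n-m}. \tag{6}
$$

*Proof.* Multiply (4) by $t^{b-1}$ and sum over $b\ge1$. The binomial series gives $\sum_{b\ge1}\binom{b+n-1-i}{n}t^{b-1}=t^i(1-t)^{-n-1}$, so
$$
\sum_j\Phi(k,j)\,t^j=(1-t)^{n+1}\sum_{b\ge1}b^k\,t^{b-1}. \tag{7}
$$
Taking the coefficient of $t^j$ gives (5). For (6), put $z=n-1-i$ and take the coefficient of $x^k$ in
$$
n!\binom{x+z}{n}=\sum_m s(n,m)(x+z)^m=n!\sum_m\binom xm\binom z{n-m}. \qquad ∎
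$$

Formula (5) is both Holte's formula for the left eigenvectors and the closed formula for the Foulkes characters in [DF12, Corollary 2.2]. The first sum in (6) is Holte's formula for $u^n_{n-k}(i)$, so (6) and (1) together give [DF12, Theorem 3.1]. This also confirms that the scalings in Section 1 agree with those of [Ho] and [DF12].

Finally, passing from $n-1$ to $n$ multiplies the right side of (7) by $1-t$. Writing $\Phi_n$ for the table of $S_n$, with out-of-range entries equal to $0$, we get
$$
\Phi_n(k,j)=\Phi_{n-1}(k,j)-\Phi_{n-1}(k,j-1)\qquad(k<n).
$$
This is the recurrence for Foulkes characters on which the proof in [DF12] rests.
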